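\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\GFT}{\mathrm{GFT}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\OPTW}{\textrm{OPT-W}}
\newcommand{\bb}{\beta_{\mathrm{buyer}}}
\newcommand{\bfull}{\beta_{\mathrm{full}}}

\title{A Short Proof of the Approximation Ratio of\\ Fixed-Price Mechanisms in Bilateral Trades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Ren and Wang showed that the worst-case welfare ratio of fixed-price mechanisms in bilateral trade lies in $[0.71,0.7381]$, and that it is the same whether the designer knows both distributions or only that of the buyer. Their proof is computer-assisted. Two recent papers determine the ratio exactly by analyzing a control problem with a free endpoint. We give a shorter, self-contained proof of the theorem, which also yields the exact ratio. The new step is a quadratic penalty for the constraint that a probability is at most one. It turns the objective into a concave upper bound, so that one tangent inequality at one explicit curve handles all buyers. The numerical bounds then follow from seven terms of the arctangent series.
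\end{abstract}

\section{Introduction}

We consider a seller who owns an indivisible good and a buyer who may want it. Their private values $S$ and $B$ are drawn independently, and the designer is judged by the \emph{social welfare}, the value of the agent who ends up with the good. The first-best welfare is $\max\{B,S\}$. Myerson and Satterthwaite~\cite{MS83} proved that in general no individually rational, incentive-compatible and budget-balanced mechanism attains it.

A \emph{fixed-price mechanism} posts a price $p$, possibly at random, and the good changes hands when $S\le p\le B$. Under dominant strategies and strong budget balance there is essentially no other choice~\cite{HR87}. The fraction of the first-best welfare that these mechanisms guarantee is now known, but the existing proofs need either a large computation or a long variational analysis. Our aim is a proof that can be checked by hand in one sitting.

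\subsection{Related Work}

Blumrosen and Dobzinski~\cite{BD21} obtained the guarantee $1-1/e$, and Kang, Pernice and Vondr\'ak~\cite{KPV22} raised it by $0.0001$. Liu, Ren and Wang~\cite{LRW23} proved the theorem that we revisit: the ratio lies in $[0.71,0.7381]$, and knowing only the buyer distribution does not lower it. They reduced the problem to maximizing a functional of the buyer, and bounded the maximum by a dynamic program that ran for about six days. Independently, Cai and Wu~\cite{CW23} obtained $[0.72,0.7381]$ from quadratic programs, and the equality of the ratios from a minimax argument. Giambartolomei and de Keijzer~\cite{GdK26} narrowed the interval to $[0.7292,0.73805]$, again by computation.

\paragraph{Closest Work.}
The exact ratio $0.738024\ldots$ was found by Jiang, Gao and Cai~\cite{JGC26} and, concurrently, by Lin, Shi, Dong, Li, Yu and Zhang~\cite{LSD26}. Both use a logarithmic substitution that makes the control problem convex once its endpoint is fixed. The first paper proves that an optimizer exists, derives its optimality conditions, shows that it switches exactly once between two regimes, and integrates it. The second builds a reference curve for every value of the endpoint, certifies each curve against competitors with the same endpoint, and then compares the curves by differentiating along the family.

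\subsection{Our Results}

We reprove the main theorem of~\cite{LRW23} for arbitrary distributions with finite means, without using any earlier result.
\begin{enumerate}
\item The ratio with knowledge of the buyer alone equals the ratio with full knowledge, and both are given by the root of an explicit equation (Theorem~\ref{thm:equal}).
\item This common ratio lies between $0.736$ and $0.7381$ (Theorem~\ref{thm:numbers}).
\end{enumerate}
The single-sample results of~\cite{LRW23} are a separate matter, and we do not treat them.

Much of our framework is borrowed. The price density, the seller who makes all prices equally good, and the rare buyer with a huge value come from~\cite{LRW23}. The coordinates are the ``reciprocal clock'' of~\cite{LSD26}. The use of logarithms, the extremal instance and the exact constant are in~\cite{JGC26,LSD26}. Certifying an optimum by a tangent to a concave Lagrangian is classical~\cite{Man66}.

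Our contribution is the proof of Theorem~\ref{thm:key}, the global inequality that carries the difficulty in all of these works. We penalize the \emph{square} of the buyer's survival probability. The resulting Lagrangian is concave with the endpoint left free, so a single curve is compared with every competitor. This removes the existence and switching arguments of~\cite{JGC26}, as well as the family of curves and the comparison of endpoints in~\cite{LSD26}. Table~\ref{tab:summary} summarizes the approaches.

\begin{table}[!htbp]\centering
\begin{tabular}{|c|c|l|}\hline
{\bf Work} & {\bf Ratio} & {\bf Proof of the guarantee}\\ \hline
\cite{LRW23} & $[0.71,0.7381]$ & dynamic program, by computer\\ \hline
\cite{CW23} & $[0.72,0.7381]$ & quadratic program, by computer\\ \hline
\cite{JGC26} & exact & existence, optimality conditions, switching analysis\\ \hline
\cite{LSD26} & exact & a certificate per endpoint, then comparison of endpoints\\ \hline
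Here & exact & one tangent inequality\\ \hline
\end{tabular}
\caption{Proofs of the welfare guarantee in the asymmetric setting.}
\label{tab:summary}
\end{table}

\section{Preliminaries}

The values $B\sim F_B$ and $S\sim F_S$ are independent and non-negative, with positive finite means. Atoms are allowed. Write
\[
H(p):=\Pr[B>p],\qquad G(p):=\E[(B-p)_+]=\int_p^\infty H(t)\dd t .
\]
Splitting $B-S$ as $(B-p)+(p-S)$, the gain from trade at price $p$ is
\begin{equation}\label{eq:gft}
\GFT(p):=\E[(B-S)\mathbf 1_{S\le p\le B}]=F_S(p)\,G(p)+\Pr[B\ge p]\,\E[(p-S)_+].
\end{equation}
The welfare at price $p$ is $\W(p):=\E[S]+\GFT(p)$. The first-best welfare is $\OPTW:=\E[S]+\E[(B-S)_+]$, where
\begin{equation}\label{eq:opt}
\E[(B-S)_+]=\E[G(S)]=\int_0^\infty F_S(p)H(p)\dd p .
\end{equation}
With $F_P$ ranging over price distributions, the two approximation ratios are
\[
\bb:=\inf_{F_B}\,\sup_{F_P}\,\inf_{F_S}\frac{\E_{p\sim F_P}[\W(p)]}{\OPTW},
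\qquad
\bfull:=\inf_{F_B,F_S}\,\sup_{p\ge0}\frac{\W(p)}{\OPTW}.
\]
The best price is at least as good as a random one, so $\bb\le\bfull$.

We will encode buyers by curves. Call $y:[0,\infty)\to(0,1]$ \emph{admissible} if it is Lipschitz, $0\le y'\le1$ almost everywhere, and $y(u)=1$ for all large $u$. For such a curve set
\[
\Gamma(y):=\int_0^\infty\frac{y'\,(y-uy')}{y^2}\dd u,
\qquad
\Sigma(y):=\int_0^\infty\Big(\frac1{y^2}-1\Big)\dd u .
\]
We repeatedly use the identity $(u/y)'=(y-uy')/y^2$. Derivatives of Lipschitz functions are understood almost everywhere.

\section{Welfare Approximation in the General Case}

Section~\ref{sec:price} gives each buyer a measure on prices whose total mass is $1+\Gamma(y)-\lambda\Sigma(y)$ for some admissible $y$. Section~\ref{sec:curve} finds the curve that maximizes this mass. Section~\ref{sec:bound} turns the same curve into a hard instance, and Section~\ref{sec:numerical} evaluates the bounds.

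\subsection{The Price Distribution}\label{sec:price}

The measure below is that of \cite[Theorem 3.1]{LRW23}, up to normalization. We only need that it is feasible.

\begin{proposition}\label{prop:price}
For every $\lambda>0$ and every $F_B$, there are an admissible curve $y$ and a non-negative measure $\nu$ on prices, of total mass $1+\Gamma(y)-\lambda\Sigma(y)$, such that
\begin{equation}\label{eq:cover}
\int\E_B[(B-s)\mathbf 1_{s\le p\le B}]\dd\nu(p)\ \ge\ G(s)-\lambda s\qquad\text{for all }s\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $T>0$ solve $G(T)=\lambda T$. The claim does not depend on the unit of value, so we may assume $G(T)=\lambda T=1$. On $[0,T]$ define
\[
N(s):=\frac1{G(s)}\int_s^T H(H+\lambda)\dd p,\qquad q:=\frac{H+\lambda-N}{G},
\]
and let $\nu$ have density $q$. Since $H$ is non-increasing and $\int_s^TH\le G(s)$, we have $N\le H+\lambda$, that is, $q\ge0$. Differentiation gives $N'=-Hq$, so $N(s)=\int_s^THq$.

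For $s>T$ the right side of~\eqref{eq:cover} is negative and there is nothing to prove. For $s\le T$ the left side is at least
\[
\int_s^T\big(G(p)+(p-s)H(p)\big)\,q(p)\dd p .
\]
This expression vanishes at $s=T$ and has derivative $-Gq-N=-H-\lambda$. Hence it equals $G(s)-\lambda s$.

To compute the mass, put $u(p):=\int_0^pG^{-2}$ and $U:=u(T)$. Define $y(u(p)):=1/G(p)$ on $[0,U]$, and $y:=1$ beyond $U$. Then $y'(u(p))=H(p)$ and $\mathrm dp=\mathrm du/y^2$. In particular $y$ is admissible and $\Sigma(y)=T-U$. Exchanging the order of integration in $\int_0^TN/G$, we get
\[
\int_0^Tq\dd p=\int_0^T(H+\lambda)\Big(\frac1G-uH\Big)\dd p
=\int_0^U(y'+\lambda)\,\frac{y-uy'}{y^2}\dd u=\Gamma(y)+\lambda U .
\]
Finally, $\lambda U=\lambda T-\lambda\Sigma(y)=1-\lambda\Sigma(y)$.
\end{proof}

\subsection{The Properties of an Optimal Curve}\label{sec:curve}

Fix a parameter $a\in(0,2/5]$. Set $C:=(1-a)/(2-a)$ and $Q(z):=z^2-z+C$. Then $Q>0$ because $C>1/4$, and $Q(a)=C(1-a)^2$. Define
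\[
I:=\int_0^a\frac{\mathrm dz}{Q(z)},\qquad
y_0:=e^{-I/2},\qquad
\lambda:=\frac{C(1-a)\,y_0}{a},\qquad
u_1:=\frac{a\,y_0}{1-a},\qquad
u_2:=\frac C\lambda .
\]
Note that $u_2/u_1=e^{I}$. So the equation $\int_0^{z}\mathrm dt/Q(t)=\ln(u_2/u)$ defines a function $z=z(u)$ on $[u_1,u_2]$ that decreases from $a$ to $0$ and satisfies $uz'=-Q(z)$. Our curve is
\[
Y(u):=\begin{cases}
y_0+u,&0\le u\le u_1,\\
\sqrt{\lambda u/Q(z)},&u_1\le u\le u_2,\\
1,&u\ge u_2.
\end{cases}
\]

\begin{proposition}\label{prop:curve}
The curve $Y$ is admissible, concave and continuously differentiable, with $uY'/Y=z$ on $[u_1,u_2]$. Moreover,
\[
\Gamma(Y)=CI,\qquad \lambda\Sigma(Y)=\frac a{2-a}.
\]
\end{proposition}

\begin{proof}
The middle piece equals $y_0/(1-a)=y_0+u_1=u_1/a$ at $u_1$ and equals $1$ at $u_2$, so $Y$ is continuous. On that piece,
\[
\frac{uY'}Y=\frac12+\frac{Q'(z)}2=z,\qquad \frac{u^2Y''}{Y}=uz'+z^2-z=-C .
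\]
Thus $Y'$ decreases from $1$ at $u_1$ to $0$ at $u_2$, which proves the first sentence. We integrate over the two pieces separately, using $\mathrm du/u=-\mathrm dz/Q$ on the second:
\begin{align*}
\Gamma(Y)&=\int_0^{u_1}\frac{y_0}{Y^2}\dd u+\int_0^a\frac{z(1-z)}{Q(z)}\dd z=a+(CI-a),\\
\lambda\Sigma(Y)&=\int_0^{u_1}\frac{\lambda}{Y^2}\dd u+\int_0^a\mathrm dz-\lambda u_2=C(1-a)+a-C=\frac a{2-a}.\qedhere
\end{align*}
\end{proof}

Write $J:=\Gamma(Y)-\lambda\Sigma(Y)=CI-a/(2-a)$. The next theorem is the core of the paper.

\begin{theorem}\label{thm:key}
Every admissible curve $y$ satisfies $\Gamma(y)-\lambda\Sigma(y)\le J$.
\end{theorem}

\begin{proof}
Define a multiplier by
\[
\mu(u):=\frac12\Big(y_0+\lambda-\frac{\lambda Y(u)^2}{y_0^2}\Big)\quad\text{for }u\le u_1,
\qquad \mu(u):=0\quad\text{for }u>u_1 .
\]
The definitions give $y_0/\lambda=(1-a)^{-2}-1$, which is less than $2$ because $a\le2/5$. Hence $\mu$ decreases from $\mu(0)=y_0/2<\lambda$ to $\mu(u_1)=0$. So $\mu$ is continuous and $0\le\mu\le\lambda$.

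Let $v:=\ln y$. The integrand of $\Gamma(y)-\lambda\Sigma(y)$ is $v'-uv'^2-\lambda e^{-2v}+\lambda$. We add to it the penalty
\[
\mu\,\frac{1-y'^2}{y^2}=\mu\,(e^{-2v}-v'^2),
\]
which is non-negative for admissible $y$ and identically zero for $Y$. The sum is
\[
L(y):=v'-(u+\mu)\,v'^2-(\lambda-\mu)\,e^{-2v}+\lambda ,
\]
so it suffices to prove $\int_0^\infty\big(L(y)-L(Y)\big)\dd u\le0$.

Since $0\le\mu\le\lambda$, the expression $L$ is a concave function of $(v,v')$ for each $u$. It therefore lies below its tangent plane at $Y$. With $\delta:=\ln y-\ln Y$, this reads
\[
L(y)-L(Y)\le P\delta'+R\delta,\qquad\text{where}\quad
P:=1-2(u+\mu)\frac{Y'}Y,\quad R:=\frac{2(\lambda-\mu)}{Y^2}.
\]
The function $P$ is continuous, and $R\delta\le P'\delta$ on each of the three pieces:
\begin{itemize}
\item On $[0,u_1]$, substituting $u=Y-y_0$ gives
\[
P=-1+\frac{y_0-\lambda}{Y}+\frac{\lambda Y}{y_0^2},\qquad P'=\frac{\lambda-y_0}{Y^2}+\frac{\lambda}{y_0^2}=R .
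\]
\item On $[u_1,u_2]$ we have $P=1-2z$, so $P'=2Q(z)/u=2\lambda/Y^2=R$.
\item On $[u_2,\infty)$ we have $P'=0$, $R>0$ and $\delta=\ln y\le0$.
\end{itemize}
Hence $L(y)-L(Y)\le(P\delta)'$. The integral of the right side is zero, because $P(0)=0$ and $\delta(u)=0$ for large $u$.
\end{proof}

\begin{remark}
The constraint $y'\le1$ is not convex in $v$. In~\cite{LSD26} it is replaced by the obstacle $y(u)\le y(0)+u$, which moves with the endpoint $y(0)$, so each endpoint needs its own reference curve. Our penalty has a convex part $\mu e^{-2v}$, but the term $-\lambda e^{-2v}$ already in the objective absorbs it. Its concave part $-\mu v'^2$ lets us arrange $P(0)=0$, which is why $y(0)$ needs no attention. The multiplier is found by solving the linear equation $P'=R$ with this initial condition.
\end{remark}

\subsection{The Bound of the Approximation Ratio}\label{sec:bound}

Each value of $a$ now gives a mechanism and a hard instance.

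\begin{proposition}\label{prop:bounds}
For every $a\in(0,2/5]$,
\[
\min\Big\{\frac1{1+J},\ 1-\frac{\lambda}{1+J}\Big\}\ \le\ \bb\ \le\ \bfull\ \le\ \frac{1+\Sigma(Y)}{1+\Sigma(Y)+\Gamma(Y)} .
\]
\end{proposition}

\begin{proof}
We start with the mechanism. Applying Theorem~\ref{thm:key} to $y\equiv1$ shows $J\ge0$. Given $F_B$, the measure $\nu$ of Proposition~\ref{prop:price} has mass at most $1+J$ by the same theorem. Let $F_P$ be $\nu/(1+J)$, with any remaining probability placed on the price $0$. It depends only on $F_B$. Gains from trade are never negative, so averaging~\eqref{eq:cover} over any seller distribution and using~\eqref{eq:opt} gives
\[
\E_{p\sim F_P}[\W(p)]\ \ge\ \Big(1-\frac\lambda{1+J}\Big)\E[S]+\frac1{1+J}\,\E[(B-S)_+].
\]
This proves the first inequality.

For the hard instance, we read the buyer from the slopes of the tangent lines to $Y$, and the seller from their intercepts. Let $p(u):=\int_0^uY^{-2}$, an increasing bijection of $[0,\infty)$, and define independent values $B_0$ and $S$ by
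\[
\Pr[B_0>p(u)]=Y'(u),\qquad F_S(p(u))=Y(u)-uY'(u).
\]
By Proposition~\ref{prop:curve}, as $u$ goes from $0$ to $u_2$ the first function decreases continuously from $1$ to $0$, and the second increases from $y_0$ to $1$. So both are bounded random variables, and $B_0$ has no atoms. Substituting $\mathrm dp=\mathrm du/Y^2$, we find at $p=p(u)$ that
\[
\E[(B_0-p)_+]=\frac1Y-1,\qquad \E[(p-S)_+]=\frac uY .
\]
The same substitution in $\int(1-F_S)\dd p$ and in~\eqref{eq:opt} gives $\E[S]=\Sigma(Y)$ and $\E[(B_0-S)_+]=\Gamma(Y)$. By~\eqref{eq:gft}, the gain from trade of the pair $(B_0,S)$ at price $p$ is
\[
(Y-uY')\Big(\frac1Y-1\Big)+\frac{uY'}{Y}=1-F_S(p).
\]

Now let $B$ equal $1/\epsilon$ with probability $\epsilon$, and $B_0$ otherwise. The rare value contributes at most $F_S(p)$ to the gain from trade. Hence $\GFT(p)\le1$ and $\W(p)\le1+\Sigma(Y)$ for every price $p$. On the other hand,
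\[
\OPTW=\Sigma(Y)+(1-\epsilon)\Gamma(Y)+\E[(1-\epsilon S)_+],
\]
which tends to $1+\Sigma(Y)+\Gamma(Y)$ as $\epsilon\to0$. This proves the last inequality.
\end{proof}

For a suitable $a$ the two bounds meet.

\begin{theorem}\label{thm:equal}
There is an $a\in(0,2/5)$ with $J=\lambda$, and for this $a$,
\[
\bb=\bfull=\frac1{1+\lambda}.
\]
\end{theorem}

\begin{proof}
Both $J$ and $\lambda$ are continuous in $a$. As $a\to0$ we have $J\to0$ and $\lambda\to\infty$. At $a=2/5$ we have $C=3/8$, and the Cauchy--Schwarz inequality gives $I\ge a^2/\int_0^aQ=240/137>7/4$. Therefore
\[
J>\frac38\cdot\frac74-\frac14=\frac{13}{32},\qquad
\lambda=\frac9{16}\,e^{-I/2}<\frac{9/16}{1+7/8}=\frac3{10}.
\]
So $J=\lambda$ for some $a$ in between. There $\Gamma(Y)=\lambda(1+\Sigma(Y))$, and both outer terms in Proposition~\ref{prop:bounds} equal $1/(1+\lambda)$.
\end{proof}

With $r=1/(1-a)$, the condition $J=\lambda$ is the equation of \cite[Theorem 1.1]{JGC26}, where the ratio is evaluated as $0.738024\ldots$.

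\subsection{Numerical Results}\label{sec:numerical}

To obtain explicit numbers we need not solve $J=\lambda$. One rational value of $a$ gives both bounds.

\begin{theorem}\label{thm:numbers}
We have $0.736<\bb=\bfull<0.7381$. That is, for every buyer distribution there is a random price, depending on that distribution only, which achieves at least $0.736$ of the optimal welfare against every seller. There is also a pair of distributions on which every price achieves less than $0.7381$ of it.
\end{theorem}

\begin{proof}
Take $a=7/20$. Then $C=13/33$, and Proposition~\ref{prop:curve} gives
\[
\Gamma(Y)=\frac{13}{33}\,I,\qquad J=\Gamma(Y)-\frac7{33},\qquad
\lambda=\frac{169}{231}\,e^{-I/2},\qquad \Sigma(Y)=\frac{49}{169}\,e^{I/2}.
\]
Put $\omega^2:=C-1/4=19/132$ and $\kappa:=a/(C-a/2)=462/289$. Since $Q(z)=(z-1/2)^2+\omega^2$, the subtraction formula for the arctangent yields
\[
I=\frac{\arctan(\omega\kappa)}{\omega}=\kappa\sum_{n\ge0}\frac{(-x)^n}{2n+1},\qquad x:=\omega^2\kappa^2=\frac{30723}{83521}.
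\]
The series alternates with decreasing terms. Its first six terms sum to more than $0.89875$, and its first seven to less than $0.89896$. Hence $1.4367<I<1.4371$. Also
\[
\ln2.05<0.6932+0.025<\frac I2<0.6931+0.026-\frac{0.026^2}2<\ln2.052 ,
\]
so $2.05<e^{I/2}<2.052$. It follows that
\[
\Gamma(Y)>0.56597,\qquad \Sigma(Y)<0.595,\qquad 0.353<J<0.355,\qquad \lambda<0.357 .
\]
By Proposition~\ref{prop:bounds},
\[
\bb\ge\min\Big\{\frac1{1.355},\ 1-\frac{0.357}{1.353}\Big\}>0.736,
\qquad
\bfull\le\frac{1.595}{2.16097}<0.7381 .
\]
The two ratios are equal by Theorem~\ref{thm:equal}.
\end{proof}

\section{Conclusion and Discussion}

We proved the theorem of~\cite{LRW23} with a single curve. Its tangent lines describe the hard instance, and the tangent plane of a concave Lagrangian along it certifies the mechanism for every buyer.

The concavity requires $\mu\le\lambda$, which holds exactly when $a\le1-1/\sqrt3$. This range contains the parameter that governs welfare, but it covers only part of the tradeoff between gains from trade and the seller's value that is determined in~\cite{LSD26}. Does some other penalty cover the rest? It would also be interesting to know whether a concave upper bound of this kind exists for two units, where the exact ratio is conjectured in~\cite{LSD26}.

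\end{document}
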